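\documentclass[onecolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Average and typical transmission of a pinned elastic medium: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transmission $T$ of waves through the ground state of the one-dimensional random-phase sine-Gordon model, whose low-frequency statistics has been known from simulations. We derive the exact distribution of the non-Gaussian potential seen by the waves. From it we show that, in a long sample at low frequency, $7/24\leq\ln\langle T\rangle/\langle\ln T\rangle\leq1/2$. The lower bound proves that pinning reduces the fluctuations of $T$ compared with weak disorder, for which the ratio is $1/4$. The upper bound excludes the value $0.90$ inferred from simulations. We identify the decay rate of $\langle T\rangle$ with that of the probability that an equilibrium configuration in Gaussian fields is the global energy minimum. We also obtain explicit bounds on the Lyapunov exponent and its variance.
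\end{abstract}

\maketitle

\section{Introduction}

Weak disorder pins an elastic medium on the scale of the Larkin length $\xi$~\cite{Larkin,Fukuyama}. Small oscillations of the medium then propagate in a random potential that depends on its ground state. This potential is neither Gaussian nor Markovian. Its correlations deplete the low-frequency density of states~\cite{Aleiner,Fogler,Gurarie}, and they can be probed with microwaves in Josephson-junction arrays~\cite{Houzet}.

Yamamoto, Glazman, and Houzet~\cite{YGH} studied the transmission through such a medium of length $d$. Well above the pinning frequency they solved the problem analytically and found the weak-disorder ratio $\ln\av T/\av{\ln T}=1/4$. At low frequency they relied on simulations. These gave a Lyapunov exponent $\gamma\approx1.37/\xi$, a normalized variance $\Sigma\approx0.22$, and $\ln\av T/\av{\ln T}\approx0.90$ at $d\to\infty$. They concluded that the configurations which dominate $\av T$ are close to typical ones. The usual analytical methods cannot test this conclusion, because they assume uncorrelated~\cite{LGP,Texier,Comtet} or Gaussian~\cite{Gurevich} disorder.

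Here we treat the low-frequency regime analytically. Our main result is
\begin{equation}
\frac7{24}\leq\frac{\ln\av T}{\av{\ln T}}\leq\frac12 .
\label{main}
\end{equation}
It holds for every limit point of the ratio when $d\to\infty$ and then the frequency $\omega\to0$, at any impedance mismatch. The upper bound already holds at small nonzero $\omega$. Thus pinning does suppress the fluctuations, but $\av T$ remains exponentially larger than the simulations suggested. In the same limit we find
\begin{equation}
1\leq\gamma\xi\leq(4+2\sqrt2)^{1/3}<1.9,\qquad \Sigma\leq\frac23 ,
\label{main2}
\end{equation}
where $\Sigma$ is evaluated at zero frequency. For a white-noise potential of the same strength, $\gamma\xi\approx0.46$~\cite{Derrida} and $\Sigma\approx1.1$~\cite{Schomerus}. We also show that, at any $\omega>0$, all moments $\av{T^n}$ with $n\geq1/2$ have the same exponential rate.

We build on several earlier ideas. The Kac--Rice formula was used to count the equilibria of an elastic line, including the stable ones, in Ref.~\cite{FLRT}. The role of its Jacobian and of global stability is explained for a single coordinate in Ref.~\cite{Gurarie}, and the Hessian at the global minimum was studied for high-dimensional displacements in Ref.~\cite{FL}. The dominance of resonances in the moments of $T$ is classical for uncorrelated disorder~\cite{Kirpichenkov,Pendry}. Our averaging of fractional powers follows Ref.~\cite{AM}, and our use of the Pr\'ekopa--Leindler inequality follows Ref.~\cite{BL}. These tools apply here because global stability turns out to be a convex and monotone constraint on the potential.

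Section~\ref{sec:model} defines the model and gives the distribution of the potential. Section~\ref{sec:moments} treats the moments of $T$ at any frequency. Equations~\eqref{main} and \eqref{main2} are derived in Sec.~\ref{sec:low}, and Sec.~\ref{sec:conclusion} concludes. Three appendices contain the longer steps.

\section{Model}
\label{sec:model}

In this section we recall the classical scattering problem and express its disorder averages through Gaussian ones.

\subsection{Energy functional}

We measure lengths in units of $\xi$ and frequencies in units of the pinning frequency. We take $d$ to be an integer, to simplify a later division into cells. The static phase $\bar\phi$ minimizes
\begin{equation}
{\cal E}[\phi]=\int_0^d dx\left[\tfrac12\phi'^2-{\rm Re}\left(\zeta e^{-i\phi}\right)\right]
\label{energy}
\end{equation}
with free ends. The real and imaginary parts of $\zeta(x)$ are independent Gaussian white noises with correlator $4\delta(x-x')$. This is the collective-pinning limit of the model of Ref.~\cite{YGH}, in the same normalization, with $\phi=2\theta$. Integrals of white noise against functions with square-integrable derivative are defined by integration by parts.

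\subsection{Scattering problem}

Waves obey
\begin{equation}
-\psi''+V\psi=\omega^2\psi,\qquad V={\rm Re}\left(\zeta e^{-i\bar\phi}\right).
\label{wave}
\end{equation}
Let $M$ be the transfer matrix of $(\psi,\psi')$ from $0$ to $d$. Matching to the waveguides gives
\begin{equation}
\frac4T=2+M_{11}^2+M_{22}^2+k^2M_{12}^2+k^{-2}M_{21}^2,
\end{equation}
where $k=\omega K/K_0$ and $K/K_0$ is the ratio of the admittances of the medium and the waveguides. At fixed $k>0$, the product $T\|M\|^2$ therefore lies between two positive constants.

At $\omega=0$, let $\psi_1$ and $\psi_2$ be the solutions with unit value and zero slope at $x=0$ and $x=d$, respectively. Define
\begin{equation}
D=M_{21}=\psi_1'(d),\qquad
\Gamma=\tfrac12\ln(M_{11}M_{22})=\tfrac12\ln[\psi_1(d)\psi_2(0)].
\end{equation}
Here $D$ is the determinant of $-\partial_x^2+V$ with Neumann conditions. When this operator is strictly positive, $\psi_1$, $\psi_2$, and $D$ are positive. So is the diagonal Green function
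\begin{equation}
g(x)=\frac{\psi_1(x)\psi_2(x)}D=\frac{\delta\ln D}{\delta V(x)} .
\label{green}
\end{equation}
We set $\gamma=\av\Gamma/d$ and $\Sigma={\rm Var}\,\Gamma/\av\Gamma$. These are the zero-frequency definitions of Ref.~\cite{YGH}, which uses $\ln\psi_1(d)$, symmetrized between the two ends.

\subsection{Distribution of the effective disorder potential}

Let $\phi$ be any equilibrium and $p=\phi'$ its strain. The equilibrium equation and the definition of $V$ combine into $\zeta e^{-i\phi}=V-ip'$, with $p(0)=p(d)=0$. After one integration by parts,
\begin{equation}
{\cal E}[\phi+u]-{\cal E}[\phi]=Q[u]\equiv\int_0^d dx\left[\tfrac12u'^2+(V+pu')(1-\cos u)\right].
\label{Q}
\end{equation}
The equilibrium is a ground state exactly when $(p,V)$ belongs to
\begin{equation}
{\cal C}=\{(p,V):\ Q[u]\geq0\ \text{for all }u\}.
\end{equation}
Let $\av{\dots}_0$ denote the average in which $V$ and $p'$ are independent white noises with correlator $4\delta(x-x')$, conditioned on $p(0)=p(d)=0$. Appendix~\ref{app:KR} shows that, for any functional $f(p,V)$ of the ground state,
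\begin{equation}
\av f=\av{{\cal W}f}_0,\qquad {\cal W}=\sqrt{\frac\pi{2d}}\;D\;\mathbf 1_{\cal C}.
\label{law}
\end{equation}

We will use two properties of this distribution. First, $Q[u]$ is affine in $(p,V)$, so $\cal C$ is convex. Second, $1-\cos u\geq0$ and $g>0$, so $\cal W$ does not decrease when a nonnegative function is added to $V$.

\section{Moments of the transmission (any frequency)}
\label{sec:moments}

In this section we relate the moments of $T$ to a sum of local quantities. The letters $C$ and $c$ denote positive constants independent of $d$, which may change from line to line.

\subsection{Block decomposition}

Divide the medium into unit cells. Let $X_j$ be the maximum of $|\int_{j-1}^xV|$ over cell $j$. In the Gaussian ensemble the $X_j$ are independent and have Gaussian tails. The transfer matrix across any part of cell $j$ has norm at most $e^{C(1+X_j)}$, see Appendix~\ref{app:cell}. Hence $\av{{\cal W}^2}_0\leq e^{Cd}$, and
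\begin{equation}
\av f\leq e^{Cd}\av{f^2}_0^{1/2}.
\label{CS}
\end{equation}
Taking $f=e^{\sum X_j}$ and using Jensen's inequality gives $\av{\sum X_j}\leq Cd$.

Call the cells $1,L+1,2L+1,\dots$ and the last cell \emph{links}, and call the intervals between them \emph{blocks}. With $M_b$ the transfer matrix of block $b$, define
\begin{equation}
S_\omega=\sum_{\rm blocks}\ln\|M_b\|\geq0,\qquad Y=\sum_{\rm links}(1+X_j).
\end{equation}
Then $\av{S_\omega}\leq Cd$ and
\begin{equation}
|M_{ij}|\leq\|M\|\leq e^{S_\omega+CY},
\label{submult}
\end{equation}
with constants independent of $L$ and uniform in bounded intervals of $\omega$.

We call a variable $R\geq0$ \emph{negligible} if, for every $\lambda>0$, $\limsup_{d\to\infty}d^{-1}\ln\av{e^{\lambda R}}_0$ tends to zero in a subsequent limit. For example, $Y$ is negligible as $L\to\infty$. The same property then holds in the pinned ensemble, since for every $m>1$ Eq.~\eqref{CS} gives
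\begin{equation}
\av{e^{\lambda R}}\leq\av{e^{m\lambda R}}^{1/m}\leq e^{Cd/m}\av{e^{2m\lambda R}}_0^{1/2m}.
\end{equation}
If $A\geq0$ and $\av A\leq Cd$, then $|\ln\av{e^{-A}}|\leq Cd$, and H\"older's inequality gives
\begin{equation}
\av{e^{-A}}\leq\av{e^{-A+R}}\leq\av{e^{-A}}^{1-1/m}\av{e^{mR}}^{1/m}.
\end{equation}
This also applies with $A+R$ in place of $A$. A negligible term of either sign therefore leaves the exponential rate of $\av{e^{-A}}$ unchanged.

We write $A\simeq B$ if $\limsup_{d\to\infty}|A-B|/d\to0$ as $L\to\infty$, and use $\lesssim$ for the one-sided version. All such relations below are uniform in bounded intervals of $\omega$. Those not involving $T$ also hold at $\omega=0$.

\subsection{Typical transmission and low moments}

We need a converse to Eq.~\eqref{submult}. Lower $V$ on each link $j$ by a constant $\tau_j\in[0,1]$. This leaves $S_\omega$ unchanged. Appendix~\ref{app:cell} shows that, for $0<q<1$,
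\begin{equation}
\int\prod_jd\tau_j\,\left|M_{ij'}[V-\tau]\right|^{-q}\leq e^{-qS_\omega+C_qY}
\label{avg}
\end{equation}
for each matrix element. Now change variables $V\to V-\tau$ in Eq.~\eqref{law}. The Gaussian density acquires the factor $\prod_j\exp(\tfrac14\tau_j\int_jV-\tfrac18\tau_j^2)\leq e^Y$, where $\int_j$ runs over cell $j$. By monotonicity, ${\cal W}[V-\tau]\leq{\cal W}[V]$. Integrating over $\tau$ gives
\begin{equation}
\av{f\,|M_{ij}|^{-q}}\leq\av{f\,e^{-qS_\omega+C_qY}}
\label{decouple}
\end{equation}
for any $f\geq0$ that does not depend on the potential in the links.

Choose $f=e^{qS_\omega}$ and use Jensen's inequality. Together with Eq.~\eqref{submult}, this yields
\begin{equation}
-\tfrac12\av{\ln T}\simeq\av{\ln|M_{ij}|}\simeq\av{S_\omega}.
\label{typical}
\end{equation}
The choice $f=1$ yields
\begin{equation}
\ln\av{T^{q/2}}\simeq\ln\av{|M_{ij}|^{-q}}\simeq\ln\av{e^{-qS_\omega}},\qquad 0<q<1.
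\label{lowmom}
\end{equation}

\subsection{High moments}

Let $n\geq1/2$. Since $T^n\leq T^{q/2}$ and $\av{e^{-qS_\omega}}\leq\av{e^{-S_\omega}}^q$, letting $q\to1$ in Eq.~\eqref{lowmom} gives $\ln\av{T^n}\lesssim\ln\av{e^{-S_\omega}}$.

The reverse bound comes from resonances. Near the point where the two parts of a sample are equally opaque, we replace a segment of fixed length by a cavity with strongly pinned walls. The walls keep the configuration in $\cal C$. Tuning the cavity to resonance costs a probability of order $e^{-S_\omega}$ at worst. Appendix~\ref{app:cavity} proves that, for each $\omega>0$, each $L$, and each small $\epsilon>0$,
\begin{equation}
{\rm Prob}\left(T\geq e^{-C\sqrt\epsilon\,d}\right)\geq e^{-o(d)}\av{e^{-S_\omega-CY}},
\label{cavity}
\end{equation}
with $C$ independent of $\epsilon$. Letting $\epsilon\to0$, we obtain
\begin{equation}
\ln\av{T^n}\simeq\ln\av{e^{-S_\omega}},\qquad n\geq\tfrac12 .
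\label{highmom}
\end{equation}
The left side does not depend on $L$, and the right side does not depend on $n$. Consequently, at every $\omega>0$,
\begin{equation}
\ln\av{T^n}=\ln\av{T^{1/2}}+o(d)\geq\tfrac12\av{\ln T}+o(d),\qquad n\geq\tfrac12,
\label{plateau}
\end{equation}
where the last step is Jensen's inequality.

\section{Strongly localized regime (low frequency)}
\label{sec:low}

We now reduce the low-frequency problem to the statistics of $D$ and $\Gamma$, which we then bound using Eq.~\eqref{law}.

\subsection{Reduction to a static problem}

At fixed $L$, the difference $|S_\omega-S_0|$ is bounded by a sum over blocks of terms that are independent in the Gaussian ensemble. Each term vanishes as $\omega\to0$ and is at most $C\sum(1+X_j)$, summed over its block. By dominated convergence, $|S_\omega-S_0|$ is negligible as $\omega\to0$.

At $\omega=0$, the second relation in Eq.~\eqref{lowmom} extends to $q=1$ for $M_{21}=D$. Indeed, Eq.~\eqref{decouple} also holds in the Gaussian ensemble, so
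\begin{equation}
\av{D^{-3/2}}\leq\sqrt{\pi/2d}\,\av{|D|^{-1/2}}_0\leq e^{Cd}.
\end{equation}
The convex function $d^{-1}\ln\av{D^{-q}}$ is thus bounded on $[0,3/2]$. It is therefore Lipschitz near $q=1$, uniformly in $d$. The same holds for $d^{-1}\ln\av{e^{-qS_0}}$.

Write $A\doteq B$ if $\limsup_{d\to\infty}|A-B|/d\to0$ as $\omega\to0$. Taking $\omega\to0$ before $L\to\infty$ in Eqs.~\eqref{typical}, \eqref{lowmom}, and \eqref{highmom}, we find
\begin{align}
-\tfrac12\av{\ln T}&\doteq\av\Gamma=\av{\ln D}+o(d),\label{static1}\\
\ln\av{T^n}&\doteq\ln\av{D^{-\min(2n,1)}},\qquad n>0.\label{static2}
\end{align}
For $n\geq1/2$, the factor $1/D$ cancels the Jacobian in Eq.~\eqref{law}:
\begin{equation}
\ln\av T\doteq\ln\av{\mathbf 1_{\cal C}}_0 .
\label{persistence}
\end{equation}
The average transmission thus decays like the probability that an equilibrium with Gaussian $p$ and $V$ is the global minimum. Since $\Gamma\leq S_0+CY$, we also have
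\begin{equation}
\ln\av T\doteq\ln\av{D^{-1}}\leq\ln\av{e^{-\Gamma}}+o(d).
\label{static3}
\end{equation}

\subsection{Lyapunov exponent}

Introduce the Riccati variables $Z_1=\psi_1'/\psi_1$ and $Z_2=-\psi_2'/\psi_2$, and set $z=(Z_1+Z_2)/2$ and $y=(Z_1-Z_2)/2$. Equations~\eqref{wave} and \eqref{green} give
\begin{equation}
z=\frac1{2g},\qquad z'=-2yz,\qquad y'=V-y^2-z^2,\qquad \Gamma=\int_0^dz\,dx .
\label{zy}
\end{equation}
The last formula is a finite-length version of that of Johnson and Moser~\cite{JM}. An overbar will denote the average over both position and disorder, so that $\bar z=\gamma$. We need four relations.

(i) Integrate the equation for $y$. Since $y(d)>0>y(0)$,
\begin{equation}
\overline{z^2}+\overline{y^2}\leq\bar V .
\label{i}
\end{equation}

(ii) For a constant $\tau>0$, a Gaussian change of variables gives $\av{{\cal W}[V+\tau]}_0=\av{\exp(\tfrac14\tau\int V-\tfrac18\tau^2d)}$. The quotient $({\cal W}[V+\tau]-{\cal W}[V])/\tau$ is nonnegative, and it tends to ${\cal W}\int g$ wherever ${\cal W}>0$. Fatou's lemma gives $\bar g\leq\bar V/4$, that is,
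\begin{equation}
1/\gamma\leq\overline{1/z}\leq\bar V/2 .
\label{ii}
\end{equation}

(iii) Multiply $\zeta$ by $\Lambda>0$. The mean ground-state energy is nonpositive and superadditive in $d$, so its density has a limit $e(\Lambda)$. Rescaling $x$ gives $e(\Lambda)=\Lambda^{4/3}e(1)$. The energy is concave in $\Lambda$, so its derivative converges as well. Hence $\bar V\to-4e(1)/3$. Comparing with $\overline{p^2}/2-\bar V\to e(1)$ gives the virial relation
\begin{equation}
\overline{p^2}=\bar V/2+o(1).
\label{iii}
\end{equation}

(iv) By Eqs.~\eqref{law} and \eqref{static1}, $\av{\ln{\cal W}}=\gamma d+o(d)$. The Lyapunov exponent is therefore the relative entropy per unit length of the pinned and Gaussian ensembles. Jensen's inequality gives $\av{\ln{\cal W}}\geq\av f-\ln\av{e^f}_0$ for any $f$. We choose
\begin{equation}
f=\int_0^d dx\left(\mu V-\frac{\nu^2}8p^2\right),\qquad
\av{e^f}_0=e^{2\mu^2d}\sqrt{\frac{\nu d}{\sinh\nu d}} .
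\end{equation}
With $\mu=\bar V/4$, $\nu=4/\bar V$, and Eq.~\eqref{iii}, this yields, at $d\to\infty$,
\begin{equation}
\gamma\geq\frac{\bar V^2}8+\frac1{\bar V}\geq\sqrt{\frac{\bar V}2}.
\label{iv}
\end{equation}

Equations~\eqref{ii} and \eqref{iv} give $\gamma^2\geq\bar V/2\geq1/\gamma$, so $\gamma\geq1$. Equation~\eqref{i} gives $\gamma\leq\bar V^{1/2}$. Inserting this in Eq.~\eqref{iv} gives $\bar V^3/8+1\leq\bar V^{3/2}$, and hence $\gamma^3\leq\bar V^{3/2}\leq4+2\sqrt2$. This proves the first part of Eq.~\eqref{main2}.

\subsection{Fluctuations of the Lyapunov exponent}

For a positive function $h(x)$ and $s\geq0$, define
\begin{equation}
J_s[V,h]=\int_0^d dx\left[\frac{h'^2+s^2}{4h}+Vh\right]-\frac12\ln[h(0)h(d)]-1 .
\end{equation}
By Eq.~\eqref{zy}, $(\sqrt g)''=(V-z^2)\sqrt g$. In addition, $g'(d)=-g'(0)=1$ and $g(0)g(d)=e^{2\Gamma}/D^2$. Writing $h=\rho^2g$ and integrating by parts, we get
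\begin{equation}
J_s[V,\rho^2g]=\ln D+(s-1)\Gamma
+\int_0^d dx\left[\frac{\rho'^2}{2z}+\frac z2\left(\rho-\frac s\rho\right)^2\right]
+\sum_{x=0,d}\left[\frac{\rho^2-1}2-\ln\rho\right].
\label{identity}
\end{equation}
The last two terms are nonnegative. Thus $\ln D+(s-1)\Gamma\leq J_s[V,h]$ for all $h$, with equality at $s=1$ and $h=g$. As $J_s$ is affine in $V$, this also shows that $\cal W$ is log-concave.

We use the Gaussian Pr\'ekopa--Leindler inequality~\cite{FU} in the following form. Let $0<\lambda<1$, and let $F,F_0,F_1\geq0$ be functionals of $w=(p,V)$. Suppose that
\begin{equation}
F\big((1-\lambda)w_0+\lambda w_1\big)\geq F_0(w_0)^{1-\lambda}F_1(w_1)^\lambda\,
e^{-\lambda(1-\lambda)\int(V_1-V_0)^2/8}
\label{PL}
\end{equation}
whenever $V_1-V_0$ and $p_1'-p_0'$ are square integrable. Then $\av F_0\geq\av{F_0}_0^{1-\lambda}\av{F_1}_0^\lambda$.

Take $F_0={\cal W}$ and $F_1={\cal W}e^{q\Gamma}$, where $q=s-1\geq-1$. If the right side of Eq.~\eqref{PL} is nonzero, the intermediate point $(p,V)$ lies in $\cal C$ by convexity, and it has $D>0$. Let $g$ be its Green function and let $h$ be any trial function chosen from $V$. With $\Delta=V_1-V_0$,
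\begin{align}
\ln D[V_0]&\leq J_1[V_0,g]=\ln D[V]-\lambda\int g\Delta,\\
\ln D[V_1]+q\Gamma[V_1]&\leq J_s[V_1,h]=J_s[V,h]+(1-\lambda)\int h\Delta .
\end{align}
Moreover, $(h-g)\Delta-\Delta^2/8\leq2(h-g)^2$. So Eq.~\eqref{PL} holds for $F={\cal W}e^{\lambda U}$, with $U=J_s[V,h]-\ln D+2\int(h-g)^2$. Explicitly,
\begin{equation}
U[\rho]=q\Gamma+\int_0^d dx\left[\frac{\rho'^2}{2z}+\frac z2\left(\rho-\frac{1+q}\rho\right)^2+\frac{(\rho^2-1)^2}{2z^2}\right]
+\sum_{x=0,d}\left[\frac{\rho^2-1}2-\ln\rho\right].
\end{equation}
It follows that $\av{e^{q\Gamma}}^\lambda\leq\av{e^{\lambda U}}$.

For each $V$ we may use whichever of $U[\rho]$ and $U[1]=q(1+q/2)\Gamma$ is smaller. This minimum lies between two multiples of $\Gamma$, so it has all exponential moments. We can therefore let $\lambda\to0$:
\begin{equation}
\ln\av{e^{q\Gamma}}\leq\av{U[\rho]},\qquad q\geq-1 .
\label{master}
\end{equation}

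The choice $\rho=1$ gives, at every length,
\begin{equation}
\ln\av{e^{q\Gamma}}\leq q\left(1+\frac q2\right)\av\Gamma,\qquad q\geq-1 .
\end{equation}
The right side is the generating function of single-parameter scaling. In particular, $\Sigma\leq1$.

To improve on this, take $\rho=1+\tfrac q2\min(1,\epsilon\sqrt z)$. Equation~\eqref{zy} gives $(\sqrt z)'=-y\sqrt z$. We compare the terms of order $q^2$ in Eq.~\eqref{master}; Eqs.~\eqref{i} and \eqref{ii} justify the limit $q\to0$ by dominated convergence. The result is
\begin{equation}
\frac{{\rm Var}\,\Gamma-1}d\leq\frac{\epsilon^2}4\overline{y^2}+\overline{z(1-\epsilon\sqrt z)^2}+\epsilon^2\,\overline{1/z}
\leq\gamma-2\epsilon\gamma^{3/2}+\frac32\epsilon^2\bar V .
\end{equation}
The second step uses Eqs.~\eqref{i} and \eqref{ii} and $\overline{z^{3/2}}\geq\gamma^{3/2}$. Minimizing over $\epsilon$ and using Eq.~\eqref{iv}, we obtain at $d\to\infty$
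\begin{equation}
\Sigma\leq1-\frac{2\gamma^2}{3\bar V}\leq\frac23 .
\label{sigma}
\end{equation}

\subsection{Average transmission coefficient}

Now set $q=-1$ and $\rho=\max(1-\epsilon\sqrt z,1/d)$. Then
\begin{equation}
\frac{\rho'^2}{2z}\leq\frac{\epsilon^2y^2}2,\qquad
\rho^2\leq(1-\epsilon\sqrt z)^2+\frac1{d^2},\qquad
(1-\rho^2)^2\leq4\epsilon^2z,
\end{equation}
and the boundary terms are at most $2\ln d$. Equation~\eqref{master} becomes
\begin{align}
\frac1d\ln\av{e^{-\Gamma}}
&\leq-\frac\gamma2-\epsilon\,\overline{z^{3/2}}+\frac{\epsilon^2}2\left(\overline{z^2}+\overline{y^2}+4\,\overline{1/z}\right)+o(1)\nonumber\\
&\leq-\frac\gamma2-\epsilon\gamma^{3/2}+\frac32\epsilon^2\bar V+o(1).
\end{align}
With $\epsilon=\gamma^{3/2}/3\bar V$ and Eq.~\eqref{iv}, we find at $d\to\infty$
\begin{equation}
-\frac{\ln\av{e^{-\Gamma}}}{2\av\Gamma}\geq\frac14+\frac{\gamma^2}{12\bar V}\geq\frac7{24}.
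\label{ratio}
\end{equation}

Because $\gamma\geq1$, Eq.~\eqref{static1} shows that $-\av{\ln T}/d$ stays away from zero at small $\omega$. We may therefore divide by $\av{\ln T}$. Equations~\eqref{static1}, \eqref{static3}, and \eqref{ratio} give the lower bound in Eq.~\eqref{main}. Equation~\eqref{plateau} with $n=1$ gives the upper bound.

\subsection{Discussion}

None of the bounds above uses numerical input, so the simulations of Ref.~\cite{YGH} provide an independent check. With their value $\bar V\approx2.44$, Eqs.~\eqref{i} and \eqref{iv} require $1.15\leq\gamma\leq1.57$, and they found $\gamma\approx1.37$. With these two values, Eq.~\eqref{sigma} requires $\Sigma\leq0.49$, and they found $\Sigma\approx0.217$. Of these quantities, only the ratio $0.90$ conflicts with our results.

Two estimates, which are not proofs, suggest the reason. Suppose that $\Gamma$ is Gaussian with the reported mean and variance. Equation~\eqref{static2} then gives $\ln\av T/\av{\ln T}\approx(1-\Sigma/2)/2\approx0.45$, inside our interval.

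The simulations, however, averaged over $N=10^3$ samples, which is too few to contain exponentially rare resonances. Such an average is controlled by its largest term, about $3.2$ standard deviations above the mean of $\ln T$. The apparent ratio would be
\begin{equation}
1-\frac{6.4\sqrt{\Sigma\gamma d}-\ln N}{2\gamma d},
\end{equation}
which runs from about $0.84$ to $0.92$ over the simulated lengths $20\leq d\leq160$. Finite sampling can thus account for the reported value.

\section{Conclusion}
\label{sec:conclusion}

The potential created by collective pinning is distributed as white noise, weighted by a determinant and restricted by a convex, monotone condition, see Eq.~\eqref{law}. Convexity limits the fluctuations: it gives $\Sigma\leq2/3$ and keeps $\ln\av T/\av{\ln T}$ strictly above its weak-disorder value. A finite cavity is nevertheless compatible with global stability. At fixed nonzero frequency, the scarcity of soft modes therefore cannot eliminate the resonant contribution to $\av T$, and the ratio cannot exceed $1/2$.

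We have bounded the limit points of the ratio, but have neither computed its value nor shown that it converges. By Eq.~\eqref{persistence}, the decay of $\av T$ is now a static problem, which can be studied without resolving narrow resonances. The opposite order of limits, in which $\omega\to0$ at fixed $d$, and the effect of quantum fluctuations are not covered here.

\appendix

\section{Kac--Rice formula for the ground state}
\label{app:KR}

In this Appendix we derive Eq.~\eqref{law} directly in the continuum. Let $\beta(x)=\int_0^x\zeta$ and $B(x)=\int_0^xV$.

After integration by parts, $\cal E$ is coercive in $\phi'$ and weakly lower semicontinuous, so a minimizer exists. It is almost surely unique modulo $2\pi$. To see this, note that the minimal energy is concave in $\zeta$. It is therefore almost surely differentiable along any fixed smooth direction $\delta\zeta$. The derivative equals $-{\rm Re}\int\delta\zeta\,e^{-i\bar\phi}$ for every minimizer, and a countable dense set of directions determines $e^{-i\bar\phi}$.

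To enumerate the equilibria, solve
\begin{equation}
\phi'=p,\qquad p'=-{\rm Im}(\zeta e^{-i\phi}),\qquad \phi(0)=\alpha,\quad p(0)=0 .
\end{equation}
In the variables $\phi$ and $p+{\rm Im}(\beta e^{-i\phi})$, this is an ordinary differential equation with continuous coefficients and linear growth. Its solution is smooth in $\alpha$, with derivatives bounded in terms of $\max|\beta|$ and $d$. Equilibria are the zeros of $\alpha\mapsto p_\alpha(d)$ on the circle. The function $\partial_\alpha\phi$ solves Eq.~\eqref{wave} at $\omega=0$ and equals $\psi_1$, so $\partial_\alpha p_\alpha(d)=D$.

At fixed $\alpha$, the phase $\phi(x)$ is continuously differentiable and depends only on the noise to the left of $x$. By L\'evy's characterization of Brownian motion, $\zeta e^{-i\phi}=V-ip'$ has the same distribution as $\zeta$. In particular, $p_\alpha(d)$ is Gaussian with variance $4d$. Bulinskaya's lemma~\cite{AW} states that a continuously differentiable process with uniformly bounded one-point densities almost surely has no degenerate zero. Hence $D\neq0$ at every equilibrium.

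Let $f(p,B)$ be bounded and continuous in the uniform norm. Assume that it vanishes unless $\max|p|$, $\max|B|$, and $1/|D|$ are below a fixed constant. Let $n_f(P)$ be the sum of $f$ over the solutions of $p_\alpha(d)=P$. Changing variables from $\alpha$ to $P$ and averaging, we get, for almost every $P$,
\begin{equation}
\av{n_f(P)}=2\pi\,\frac{e^{-P^2/8d}}{\sqrt{8\pi d}}\;{\mathbb E}\left[\,|D|f\;\big|\;p(d)=P\right],
\label{rice}
\end{equation}
where $p'$ and $V$ on the right are independent white noises.

The right side is continuous in $P$. On the left, a nonzero term forces $\beta=\int e^{i\phi}d(B-ip)$ to be bounded, and with it $\partial_\alpha^2p_\alpha(d)$. The contributing solutions are then simple and uniformly separated. So $n_f(P)$ is bounded and continuous, and Eq.~\eqref{rice} holds at $P=0$.

Such functions $f$ determine a measure on $\{D\neq0\}$, so the identity extends to all measurable $f\geq0$. Replacing $f$ by $f\mathbf 1_{\cal C}$ selects the unique ground state. On $\cal C$ the operator $-\partial_x^2+V$ is nonnegative and $|D|=D$. This proves Eq.~\eqref{law}.

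\section{Averaging over the links}
\label{app:cell}

In this Appendix we bound the transfer matrix of one cell and prove Eq.~\eqref{avg}.

Measure $B$ from the left end of the cell, so that $|B|\leq X$. With $\chi=\psi'-B\psi$, Eq.~\eqref{wave} reads
\begin{equation}
\psi'=B\psi+\chi,\qquad\chi'=-(B^2+\omega^2)\psi-B\chi .
\label{quasi}
\end{equation}
For the pair $(\psi,\chi/(1+X))$, the coefficients are at most $C(1+X)$. Transfer matrices within the cell and their inverses therefore have norm at most $e^{C(1+X)}$. They are continuous in $\omega$, and in $B$ for the uniform norm.

For unit initial data we also have $\int\psi^2\geq e^{-C(1+X)}$ over the cell. Indeed, $(\psi,\chi)$ is Lipschitz with constant $e^{C(1+X)}$. If initially $|\psi|\geq1/[4(1+X)]$, then $|\psi|$ stays above half of this value on an interval of length $e^{-C(1+X)}$. Otherwise $|\psi'|\geq1/4$ on such an interval. Either case gives the bound.

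Let $m(\tau)$ be the transfer matrix of the cell for the potential $V-\tau$, with $0\leq\tau\leq1$. Let $\mathbf e,\mathbf f$ be unit vectors and let $\vartheta(\tau)$ be the polar angle of $m(\tau)\mathbf f$. The identity $(\psi'\partial_\tau\psi-\psi\,\partial_\tau\psi')'=\psi^2$ gives
\begin{equation}
|\partial_\tau\vartheta|=\frac{\int\psi^2}{|m(\tau)\mathbf f|^2}.
\end{equation}
So $\vartheta$ is monotone, with speed between $e^{-C(1+X)}$ and $e^{C(1+X)}$. Since $|\cos\vartheta|^{-q}$ is integrable for $q<1$,
\begin{equation}
\int_0^1d\tau\,|\mathbf e\cdot m(\tau)\mathbf f|^{-q}\leq e^{C_q(1+X)}.
\label{onecell}
\end{equation}

Each block satisfies $|M_b\mathbf v|\geq\|M_b\|\,|\mathbf e_b\cdot\mathbf v|$, where $\mathbf e_b$ is its most expanded direction. Applying this block by block, we bound the modulus of any element of $M$ from below by
\begin{equation}
e^{S_\omega}\prod_{\rm links}|\mathbf e_j\cdot m_j(\tau_j)\mathbf f_j| .
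\end{equation}
Here $\mathbf f_j$ is the direction of the solution entering link $j$, which depends only on the earlier shifts. The vector $\mathbf e_j$ belongs to the next block, or is a basis vector for the last link. Integrating over the shifts from right to left with Eq.~\eqref{onecell} proves Eq.~\eqref{avg}.

\section{Resonant cavity in the ground state}
\label{app:cavity}

In this Appendix we prove Eq.~\eqref{cavity}. Fix $\omega>0$ and a length $\ell$ with $(\sqrt3-1)\omega(\ell-2)\geq10\pi$. For a window $I=[a,b]$ with $b=a+\ell$, let $N_1$ and $N_2$ be the norms of the transfer matrices of $[0,a]$ and $[b,d]$.

\subsection{Choice of the window}

By Eq.~\eqref{CS}, the event $\sum X_j^2>\kappa d$ has probability at most $e^{(C-c\kappa)d}$. Also $\av{e^{-S_\omega-CY}}\geq e^{-C'd}$. We can thus fix $\kappa$ so that this event contributes at most half of the latter average. Consider a configuration in $\cal C$ with $D>0$ and $\sum X_j^2\leq\kappa d$.

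Insert $u=\alpha-\int_0^xp$ in Eq.~\eqref{Q} and average over $\alpha$. This gives $\int p^2\leq2\int V\leq2\sqrt\kappa\,d$.

By continuity, $N_1=N_2$ at some position $a_*$. Take an interval of positions of length $\epsilon d$ containing $a_*$. Throughout it, the single-cell bound and the Cauchy--Schwarz inequality give
\begin{equation}
|\ln(N_1/N_2)|\leq C\sqrt\epsilon\,d,\qquad N_1N_2\leq e^{S_\omega+CY+o(d)} .
\label{balance}
\end{equation}
The term $o(d)$ accounts for the at most two blocks cut by $a$ and $b$. By Markov's inequality, at least half of these positions also satisfy
\begin{equation}
p(a)^2+p(b)^2+\int_Ip^2+\sum_{j\ {\rm meeting}\ I}X_j^2\leq A^2,
\label{good}
\end{equation}
with $A$ depending on $\epsilon$ but not on $d$. Let $G_a\subset{\cal C}\cap\{D>0\}$ be the event that Eqs.~\eqref{balance} and \eqref{good} hold at $a$. From now on, constants outside the exponent $C\sqrt\epsilon\,d$ may depend on $A$.

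\subsection{Global stability}

Split $Q=Q_1+Q_I+Q_2$ according to the three intervals, and put $w=2\sin(u/2)$. Given $u$ on $[0,a]$, shift it by a multiple of $2\pi$ so that $|u(a)|\leq\pi$. Continue it linearly to zero on $[a,a+1]$, and by zero beyond. By Eq.~\eqref{good}, the continuation costs at most $Cu(a)^2$. Since $Q\geq0$, there is a constant $A_1$ such that, on $G_a$,
\begin{equation}
Q_1\geq-\tfrac12A_1w(a)^2,\qquad Q_2\geq-\tfrac12A_1w(b)^2 .
\end{equation}
The second bound follows in the same way as the first.

Now replace $(p,V)$ inside $I$, keeping $p(a)$ and $p(b)$. We have $|w'|\leq|u'|$ and $|pu'w^2/2|\leq u'^2/4+p^2w^2$. Hence $2Q_I$ is at least the left side of
\begin{equation}
\int_I dx\left[\tfrac12w'^2+(V-2p^2)w^2\right]\geq A_1\left[w(a)^2+w(b)^2\right].
\label{walls}
\end{equation}
If this inequality holds for all functions $w$, the new configuration lies in $\cal C$.

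Call the two end intervals of unit length in $I$ the walls, and the rest the floor. In the Gaussian ensemble, the mean $\tau$ of $V$ on the floor is independent of $V_\perp=V-\tau\mathbf 1_{\rm floor}$. We impose three conditions:
\begin{itemize}
\item $|p|\leq A+1$ on the walls and $|p|\leq\omega/4$ on the floor;
\item the primitive of $V_\perp-H\mathbf 1_{\rm walls}$ is at most $\delta$ in modulus;
\item $\omega^2/4\leq\tau\leq3\omega^2/4$.
\end{itemize}
At $\delta=0$ and sufficiently large $H$, Eq.~\eqref{walls} holds with a margin $c\int_I(w'^2+w^2)$. Integration by parts bounds the effect of $\delta>0$ by $C\delta\int_I(w'^2+w^2)$. So Eq.~\eqref{walls} holds for small $\delta$. Given the fields outside $I$, the first two conditions have Gaussian probability at least $c$, uniformly for $|p(a)|,|p(b)|\leq A$.

\subsection{Statistical weight}

Let $m^0$ be the zero-frequency transfer matrix of $I$. Direct multiplication gives
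\begin{equation}
D=\psi_1(a)\psi_2(b)\,m^0_{12}\det({\sf Z}+{\sf N}),\qquad
{\sf N}=\frac1{m^0_{12}}\begin{pmatrix}m^0_{11}&-1\\-1&m^0_{22}\end{pmatrix},
\end{equation}
where ${\sf Z}={\rm diag}[Z_1(a),Z_2(b)]$. Only $m^0$ is affected by the replacement. The quadratic form of $\sf N$ is the minimum of $\int_I(w'^2+Vw^2)$ at given end values.

For the old configuration, ${\sf Z}+{\sf N}$ is positive definite because the full operator is. Linear test functions give ${\sf N}_{\rm old}\leq A_1$, provided $A_1$ was chosen large enough. Equation~\eqref{walls} gives ${\sf N}_{\rm new}\geq A_1$. Hence $\det({\sf Z}+{\sf N})$ does not decrease.

The old value of $m^0_{12}$ is bounded by Eq.~\eqref{good}. The new value is at least $\ell$ at $\delta=0$, since then $V\geq0$, and so it is at least $1$ for small $\delta$. Therefore
\begin{equation}
{\cal W}_{\rm new}\geq c\,{\cal W}_{\rm old}.
\label{weight}
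\end{equation}

\subsection{Tuning to resonance}

Let $m(\tau)$ be the new transfer matrix of $I$ at frequency $\omega$. The singular value decompositions of the two outer transfer matrices provide unit vectors $\mathbf e,\mathbf f$ such that
\begin{equation}
\|M\|\leq N_1N_2\,|\mathbf e\cdot m(\tau)\mathbf f|+C\left(\frac{N_1}{N_2}+\frac{N_2}{N_1}\right).
\end{equation}
As $\tau$ crosses its range, the wave number on the floor changes by $(\sqrt3-1)\omega/2$. At $\delta=0$, the angle through which $(\psi,\psi')$ turns on the floor differs by less than $\pi$ from the wave number times $\ell-2$. The last wall changes a difference of angles by less than $\pi$. The direction of $m(\tau)\mathbf f$ therefore turns by at least $5\pi-3\pi=2\pi$. For small $\delta$ it turns by more than $\pi$, uniformly in $\mathbf f$.

It follows that $\mathbf e\cdot m(\tau)\mathbf f$ has a zero. Its derivative is bounded. So it is at most $C/(N_1N_2)$ in modulus on a set of $\tau$ of Gaussian probability at least $c/(N_1N_2)$. On that set, Eq.~\eqref{balance} gives $T\geq e^{-C\sqrt\epsilon\,d}$ for large $d$. Call this last event $E$.

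Let ${\mathbb E}_I$ be the Gaussian average over the fields in $I$, given those outside. With Eq.~\eqref{weight}, we have shown that ${\mathbb E}_I[{\cal W}\mathbf 1_E]\geq c{\cal W}/(N_1N_2)$ on $G_a$. Hence
\begin{equation}
{\rm Prob}(E)\geq\av{\mathbf 1_{G_a}{\mathbb E}_I[{\cal W}\mathbf 1_E]}_0
\geq e^{-o(d)}\av{\mathbf 1_{G_a}e^{-S_\omega-CY}} .
\end{equation}
Finally, integrate over $a$. Every configuration retained at the start belongs to $G_a$ for a set of positions of measure at least $\epsilon d/2$. This proves Eq.~\eqref{cavity}.

\begin{thebibliography}{99}
\bibitem{Larkin} A. I. Larkin, Sov. Phys. JETP \textbf{31}, 784 (1970).
\bibitem{Fukuyama} H. Fukuyama and P. A. Lee, Phys. Rev. B \textbf{17}, 535 (1978).
\bibitem{Aleiner} I. L. Aleiner and I. M. Ruzin, Phys. Rev. Lett. \textbf{72}, 1056 (1994).
\bibitem{Fogler} M. M. Fogler, Phys. Rev. Lett. \textbf{88}, 186402 (2002).
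\bibitem{Gurarie} V. Gurarie and J. T. Chalker, Phys. Rev. B \textbf{68}, 134207 (2003).
\bibitem{Houzet} M. Houzet and L. I. Glazman, Phys. Rev. Lett. \textbf{122}, 237701 (2019).
\bibitem{YGH} T. Yamamoto, L. I. Glazman, and M. Houzet, Phys. Rev. B \textbf{103}, 224211 (2021); arXiv:2012.00305.
\bibitem{LGP} I. M. Lifshits, S. A. Gredeskul, and L. A. Pastur, \textit{Introduction to the Theory of Disordered Systems} (Wiley, New York, 1988).
\bibitem{Texier} C. Texier, J. Stat. Phys. \textbf{181}, 990 (2020).
\bibitem{Comtet} A. Comtet, C. Texier, and Y. Tourigny, arXiv:2110.01522.
\bibitem{Gurevich} E. Gurevich and A. Iomin, arXiv:1012.5418.
\bibitem{Derrida} B. Derrida and E. Gardner, J. Phys. (Paris) \textbf{45}, 1283 (1984).
\bibitem{Schomerus} H. Schomerus and M. Titov, Phys. Rev. E \textbf{66}, 066207 (2002).
\bibitem{FLRT} Y. V. Fyodorov, P. Le Doussal, A. Rosso, and C. Texier, Ann. Phys. \textbf{397}, 1 (2018).
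\bibitem{FL} Y. V. Fyodorov and P. Le Doussal, arXiv:1903.07159.
\bibitem{Kirpichenkov} I. M. Lifshits and V. Ya. Kirpichenkov, Sov. Phys. JETP \textbf{50}, 499 (1979).
\bibitem{Pendry} J. B. Pendry, Adv. Phys. \textbf{43}, 461 (1994).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{BL} S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. \textbf{10}, 1028 (2000).
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. \textbf{84}, 403 (1982).
\bibitem{FU} D. Feyel and A. S. \"Ust\"unel, J. Funct. Anal. \textbf{176}, 400 (2000). The form used here also follows by applying the finite-dimensional inequality to the first $n$ Gaussian coordinates and letting $n\to\infty$ with the reverse martingale theorem.
\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \textit{Level Sets and Extrema of Random Processes and Fields} (Wiley, Hoboken, 2009).
\end{thebibliography}

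\end{document}
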